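\documentclass[a4paper,10pt,conference]{ieeeconf}
\usepackage{cite,amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Analog Chaos-based Secure Communications with Analytic Receivers:\\
A Polynomial-Time Attack and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Low sensitivity to the key and exposure to parameter estimation are
regarded as the main weaknesses of analog chaos-based cryptosystems, but
the evidence has mostly been gathered scheme by scheme. A general theorem
is proved here. If the receiver's output is a bounded analytic function of
its $p$ secret parameters, with constants independent of $p$, then a
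known-plaintext attack running in time polynomial in $p$ decrypts as well
as the legal receiver, up to any fixed additional error. Dissipative
receivers and uniformly stable analytic receivers of any dimension have
this property. A ciphertext-only version is given for white plaintexts.
The exponent of the cost is optimal up to a constant factor among attacks
that simulate trial keys. Under a standard hardness assumption, the error
reached from about $p^h$ known symbols is exactly optimal for every
integer $h\ge1$.
\end{abstract}

\section{Introduction}

Chaos synchronization has been used to hide messages since the early 1990s
\cite{Cuomo}. The key of such a system is a list of physical parameters.
No two circuits are identical, so the receiver must work with slightly
wrong values of them. In their survey, Li, Alvarez, Li and Halang
\cite{Survey} conclude that this low sensitivity and the related
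parameter-estimation attacks are the field's two most serious problems.
They also note that few countermeasures address either.

The known attacks leave open whether a designer can escape by using many
secret parameters. The error function attack \cite{Wang} scans the key
space for the basin of the true key. With $p$ parameters a scan has cost
exponential in $p$, and its acceleration by local search depends on the
shape of the basin. Adaptive synchronization \cite{Dedieu} needs the
adaptation to converge for the system at hand. Anstett et al.\
\cite{Anstett} showed that systems with polynomial nonlinearities are weak
against known plaintexts, by eliminating the state to get exact
input/output relations. Antonik et al.\ \cite{Antonik} broke a delay
system with a reservoir computer and argued that the method should apply
widely, but stated that their argument gives no efficiency guarantee. To
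our knowledge, no attack on a general class of noisy, nonlinearly
parameterized receivers has been proved to have cost polynomial in $p$.

This paper gives such an attack. We describe a receiver by a bound $M$ on
its output for complex keys and a number $\theta<1$ measuring the size of
the real key range inside the complex one. For fixed $M$, $\theta$ and an
integer $h\ge1$, the results are as follows.
\begin{itemize}
\item From $T\gg p^h\log p$ known plaintext symbols, a polynomial-time
attack reaches the root-mean-square (rms) error of the legal receiver plus
$M\theta^{2h+1}+o(1)$. No statistical assumption is made on the carrier,
the plaintext or the noise (Theorem~\ref{th:kpa}).
\item For masking of a white plaintext, the same holds with no known
plaintext (Theorem~\ref{th:coa}).
\item An attack that only simulates trial keys needs $\Omega(p^{2h})$
simulations to improve on $M\theta^{2h+1}$ by a constant factor
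(Theorem~\ref{th:query}).
\item If noisy sparse parities are hard, no polynomial-time attack makes
such an improvement with $p^{h+1/2-\gamma}$ known symbols, for any
$\gamma>0$ (Theorem~\ref{th:xor}).
\end{itemize}

Several tools are borrowed. Polynomial approximation through analyticity
in the parameters is standard for parametric differential equations
\cite{Cohen}, and we use classical estimates of Babenko \cite{Babenko} and
Harris \cite{Harris}. The learning rule is a form of the matrix
exponentiated gradient \cite{Tsuda}. Hazan et al.\ \cite{Hazan} used that
method to predict single entries of a matrix. Flattening a tensor into a
square matrix is familiar from \cite{Allen,Barak,Foster}.

Taylor expansion followed by linear regression would have about $p^{2h}$
unknowns. The step that brings the data down to $p^h\log p$ is the
observation that analyticity bounds the \emph{square} of the flattened
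Taylor matrix at the unknown key. The attacker can enforce this bound
symbol by symbol, even though the matrices are dense and arbitrary.

The next section sets up the model, and Sec.~\ref{s:families} exhibits two
families of receivers that satisfy it. Section~\ref{s:attack} presents the
attacks and Sec.~\ref{s:limits} the lower bounds. The countermeasures
listed in \cite{Survey} are revisited in Sec.~\ref{s:counter}, and some
open questions end the paper.

\section{Receivers and Attack Models}

The key $k=(k_1,\dots,k_p)$ ranges over a box of legal values, and
everything else about the receiver is public. The attacker records the
driving signal, including any channel noise. Let $R_t(k)$ be the $t$-th
output sample of a receiver with key $k$, started from a fixed state and
fed with this recording. For any \emph{trial key} in the box, the attacker
can compute $R_t$ by simulation. One such evaluation is a
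\emph{trial run}.

\begin{definition}
Let $M>0$ and $0<\theta<1$. A receiver is \emph{$(M,\theta)$-regular} if
there are public bijections $\phi_i$ from $[-\theta,\theta]$ onto the
legal range of $k_i$ with the following property. For every $t$ and every
admissible recording,
\[
F_t(z)=R_t\bigl(\phi_1(z_1),\dots,\phi_p(z_p)\bigr)
\]
extends holomorphically to the polydisc $\|z\|_\infty<1$ in
$\mathbb{C}^p$, with $|F_t|\le M$ there.
\end{definition}

The plaintext symbols $m_t$ are real, with $|m_t|\le M$. For a sequence
$w$, write $\|w\|_T=(T^{-1}\sum_{t\le T}w_t^2)^{1/2}$. If $k$ is the true
key, then $\|R(k)-m\|_T$ is the \emph{legal error}. It includes the
effects of noise, mismatch and transients. An attack's \emph{excess error}
is its own rms error minus the legal error.

In the basic known-plaintext model, the attacker outputs an estimate
$\hat m_t$ and is then shown $m_t$. Corollary~\ref{c:batch} treats targets
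that are never revealed. We count operations on real numbers, charge
$O(N^3)$ for the exponential of a symmetric $N\times N$ matrix, and count
trial runs separately. Unmarked norms of real vectors and matrices are
Euclidean and spectral.

\section{Two Families of Regular Receivers}\label{s:families}

\subsection{Dissipative Receivers}

Many receivers are linear in their own state once the driving signal is
given. Consider
\begin{equation}\label{e:diss}
\dot x=\Bigl(J(t)-\sum_{i=1}^p k_iG_i(t)\Bigr)x+b(t),\qquad x(0)=0,
\end{equation}
with output $R_t=c_t^{\top}x(t)+r_t$ at the sampling instants. The real,
locally bounded, measurable coefficients may depend on the past driving
signal in any public way, for example through delays or piecewise linear
functions. The secret values $k_i$ are damping rates or conductances.

\begin{proposition}\label{p:diss}
Suppose that $J+J^{\top}\preceq-2\lambda I$ with $\lambda>0$, that each
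$G_i$ is symmetric positive semidefinite, and that $\|b\|\le\bar b$,
$\|c_t\|\le\bar c$ and $|r_t|\le\bar r$. Let $k_i\in[a_i,\kappa a_i]$ with
$a_i>0$ and $\kappa>1$. Then the receiver is $(M,\theta)$-regular with
\[
M=\bar r+\frac{\bar b\,\bar c}{\lambda},\qquad
\theta=\frac{\sqrt\kappa-1}{\sqrt\kappa+1}.
\]
\end{proposition}

\begin{proof}
By Picard iteration, $x(t)$ is an entire function of $k$. If all
$\mathrm{Re}\,k_i>0$, then
\[
\tfrac12\tfrac{d}{dt}\|x\|^2\le-\lambda\|x\|^2+\bar b\|x\|,
\]
so $\|x\|\le\bar b/\lambda$. The map $\phi_i(z)=a_i\sqrt\kappa\,(1+z)/(1-z)$
sends the unit disc to the right half-plane and $[-\theta,\theta]$ onto
$[a_i,\kappa a_i]$.
\end{proof}

Such half-plane analyticity is well known for passive media \cite{Golden}.
As an example, take an array of Lorenz response subsystems driven by
$s(t)$:
\[
\dot v_j=\varrho_js-v_j-sw_j,\qquad \dot w_j=sv_j-(1+k_j)w_j.
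\]
The gains $\varrho_j$ are public, and the cells may be joined by any
network of secret conductances. The terms containing both $s$ and the
state are skew-symmetric, so $\lambda=1$. If the output is the mean of the
$v_j$, one may take $M=\max_j|\varrho_j|\sup|s|$, whatever the size of the
array.

\subsection{Uniformly Stable Analytic Receivers}

Now let
\[
x_{t+1}=f_t(x_t,k),\qquad R_t=g_t(x_t,k),\qquad k\in[-1,1]^p,
\]
with $x_1$ fixed and the state in a Banach space. The index $t$ carries
the dependence on the driving signal. For an ordinary or delay
differential equation, $f_t$ is the solution map over one sampling
interval. Denote the trajectory for a legal key by $x_t(k)$. Assume the
following for all $t$ and all legal $k$.
\begin{enumerate}
\item[(i)] The maps $f_t,g_t$ are holomorphic on an open set containing all
the complex balls $\{(x,k'):\|x-x_t(k)\|<\rho,\ \|k'-k\|_\infty<\rho\}$.
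On the ball belonging to $k$, we have $\|f_t-x_{t+1}(k)\|\le L$ and
$|g_t|\le M$.
\item[(ii)] The derivatives $D_t=\partial_xf_t(x_t(k),k)$ satisfy
$\sum_{j=1}^t\|D_t\cdots D_{j+1}\|\le\Gamma$, where the empty product is
$I$.
\end{enumerate}
Condition (ii) holds when the linearized receiver is uniformly
exponentially stable. The number $\Lambda=\max\{1,\Gamma L/\rho\}$ bounds
the sensitivity of the state to a simultaneous mismatch of all parameters.
Thus $\Lambda$ quantifies the low sensitivity discussed in \cite{Survey}.

\begin{proposition}\label{p:stable}
Under (i) and (ii), the receiver is $(M,\theta)$-regular with
\[
\theta=\frac{\tanh a}{\tanh(a+\pi/4)},\qquad
a=\frac{\pi}{2\delta},\qquad \delta=\frac{\rho}{8\Lambda^2}.
\]
\end{proposition}

\begin{proof}
Let $k$ be legal and let $k'$ be complex with $\|k'-k\|_\infty<\delta$.
Put $r=\rho/(4\Lambda)$ and $e_t=x_t(k')-x_t(k)$. We show by induction
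that $\|e_t\|\le r$, starting from $e_1=0$.

Suppose this holds for all $j\le t$. Since $\delta\le r\le\rho/4$,
Cauchy's estimates give $e_{j+1}=D_je_j+\zeta_j$ with
\[
\|\zeta_j\|\le\frac{L\delta}{\rho}+L\sum_{n\ge2}\Bigl(\frac r\rho\Bigr)^n
\le\frac{L\delta}{\rho}+\frac{2Lr^2}{\rho^2}.
\]
By (ii), $\|e_{t+1}\|\le\Lambda\delta+2\Lambda r^2/\rho=r$.

The recursion therefore stays in the domain of (i). It defines a
holomorphic $R_t$, bounded by $M$, whenever every $k_i'$ is within
$\delta$ of $[-1,1]$. Set
\[
\phi_i(z)=\frac{2\delta}{\pi}\artanh\bigl(z\tanh(a+\pi/4)\bigr).
\]
For $|z|<1$ we have $|\mathrm{Im}\,\phi_i|<\delta/2$ and
$|\mathrm{Re}\,\phi_i|<1+\delta/2$, so $\phi_i(z)$ is within $\delta$ of
$[-1,1]$. Finally, $\phi_i(\pm\theta)=\pm1$.
\end{proof}

\section{Cryptanalytic Results}\label{s:attack}

Fix an $(M,\theta)$-regular receiver, an integer $h\ge1$ and a number
$\omega$ with $0<\omega\le M\theta^{2h+1}$. Put
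\[
N=\binom{p+h}{h},\quad B=\frac{M}{(1-\theta)^2},\quad
\varepsilon=M\theta^{2h+1}+\omega .
\]

\subsection{From Trial Keys to a Matrix}

\begin{lemma}\label{l:lift}
There is a fixed list of $\binom{p+2h}{2h}$ legal trial keys whose outputs
at time $t$ yield, in $O(N^3)$ operations, a real symmetric $N\times N$
matrix $A_t$ with the following property. For every legal key $k$ there is
a vector $u\in\mathbb{R}^N$, independent of $t$ and of the recording, such
that
\begin{equation}\label{e:u}
\begin{gathered}
1\le\|u\|^2\le N,\qquad \|A_t\|\le1,\\
\|A_tu\|\le1,\qquad |u^{\top}A_tu|\le1,
\end{gathered}
\end{equation}
and $|B\,u^{\top}A_tu-R_t(k)|\le\varepsilon$.
\end{lemma}

\begin{proof}
Drop the index $t$ and write $F(z)=\sum_\nu c_\nu z^\nu=\sum_dH_d(z)$,
where $H_d$ is homogeneous of degree $d$. The $c_\nu$ are real. Cauchy's
estimate along complex lines gives $|H_d|\le M$ on the closed unit
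polydisc. Let $z\in[-\theta,\theta]^p$ correspond to $k$.

\emph{Truncation} (after \cite{Babenko}). Put $n=2h+1$ and
$w_d=\theta^d-\theta^{2n-d}$ for $0\le d<n$, so that $0<w_d<\theta^d$. The
function $g(\zeta)=F(\zeta z/\theta)$ is bounded by $M$ on the unit disc.
Its Taylor coefficients are $g_d=H_d(z/\theta)$, and $g(\theta)=R(k)$. The
Poisson kernel $P(\psi)=\sum_{j\in\mathbb{Z}}\theta^{|j|}e^{ij\psi}$ is
positive with mean $1$. Using the boundary values of $g$,
\begin{align*}
\frac{\theta^n}{2\pi}\int_0^{2\pi}g(e^{i\psi})e^{-in\psi}P(\psi)\,d\psi
&=\sum_{d\ge0}g_d\,\theta^{n+|d-n|}\\
&=g(\theta)-\sum_{d<n}w_dg_d .
\end{align*}
Hence
\begin{equation}\label{e:trunc}
\Bigl|R(k)-\sum_{d\le2h}w_dH_d(z/\theta)\Bigr|\le M\theta^{2h+1}.
\end{equation}

\emph{Splitting the degree} (after \cite{Harris}). Let
$a=\lceil d/2\rceil$. Define $\hat H_d$ so that
$\binom da\hat H_d(z',z'')$ is the part of $H_d(z'+z'')$ of degree $a$ in
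$z'$. Then $\hat H_d(z',z')=H_d(z')$.

Let $d\ge1$ and $q=a/d$, and let $z',z''$ lie in the closed unit polydisc.
The polynomial $\zeta\mapsto H_d(q\zeta z'+(1-q)z'')$ is bounded by $M$ on
$|\zeta|=1$. Its coefficient of $\zeta^a$ is
\[
\binom da q^a(1-q)^{d-a}\,\hat H_d(z',z'').
\]
The factor in front is the largest of $d+1$ binomial probabilities, so it
is at least $1/(d+1)$. Thus $|\hat H_d|\le(d+1)M$, which also holds for
$d=0$. The polynomial $Q=\sum_{d\le2h}w_d\hat H_d$ is therefore bounded,
on the product of the two polydiscs, by
\[
B_0=M\sum_{d\le2h}(d+1)\theta^d\le B-\omega .
\]

\emph{The matrix.} Let $U(z)=(z^\alpha)_{|\alpha|\le h}$, a vector of
length $N$. Then $Q(z',z'')=U(z')^{\top}C\,U(z'')$, where
\begin{equation}\label{e:C}
C_{\alpha\alpha'}=w_d\,c_{\alpha+\alpha'}
\binom{d}{|\alpha|}^{-1}\prod_i\binom{\alpha_i+\alpha_i'}{\alpha_i}
\end{equation}
if $|\alpha|-|\alpha'|\in\{0,1\}$, with $d=|\alpha|+|\alpha'|$. All other
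entries are zero.

Take $u=U(z/\theta)$. Its entries lie in $[-1,1]$ and one of them is $1$,
so $1\le\|u\|^2\le N$. The number $u^{\top}Cu$ is the sum in
\eqref{e:trunc}. Now apply Parseval's identity on the unit torus to $Q$,
to $Q(z/\theta,\cdot)$ and to $Q(\cdot,z/\theta)$. With $\|\cdot\|_F$ the
Frobenius norm, this and the bound on $Q$ give
\begin{equation}\label{e:pars}
\|C\|_F,\ \|C^{\top}u\|,\ \|Cu\|,\ |u^{\top}Cu|\ \le B_0 .
\end{equation}

\emph{Trial keys.} Put $\tau=\omega/(2^{2h+3}hMN^2)$, and use the keys
with $z=\tau\nu$, $\nu\in\mathbb{N}^p$, $|\nu|\le2h$. They are legal, since
$2h\tau<\min\{\theta,1/2\}$. Let $\tilde c_\nu$ be the divided difference
of $F$ with nodes $0,\tau,\dots,\nu_i\tau$ in the $i$-th variable. There
are at most $N^2$ of these, and Newton's scheme, applied one variable at a
time, computes them in $O(hN^2)=O(N^3)$ operations.

By the Hermite--Genocchi formula, $\tilde c_\nu$ is an average of
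$\partial^\nu F/\nu!$ over points of maximum norm at most $2h\tau$. This
derivative is bounded by $2^{2h}M$ on the polydisc of radius $1/2$.
Schwarz's lemma then gives
\[
|\tilde c_\nu-c_\nu|\le2^{2h+2}M\cdot2h\tau=\omega/N^2 .
\]
Form $\tilde C$ from the $\tilde c_\nu$ by \eqref{e:C}. The multiplier of
$c_{\alpha+\alpha'}$ there is at most $1$ by Vandermonde's identity, so
$\|\tilde C-C\|_F\le\omega/N$. Replacing $C$ by $\tilde C$ thus changes
each quantity in \eqref{e:pars}, and $u^{\top}Cu$ itself, by at most
$\omega$. The matrix $A=(\tilde C+\tilde C^{\top})/(2B)$ has all the
required properties.
\end{proof}

An error $\zeta$ in the simulated outputs changes $\tilde c_\nu$ by at
most $(2/\tau)^{2h}\zeta$. After halving $\tau$, a precision of
$O(h\log(1/\tau))$ digits relative to $M$ therefore suffices. This
concerns only the attacker's simulation. All trial keys are run on the
same recording, which may be noisy.

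\subsection{The Learning Rule}

Fix $\beta\in(0,1/2]$. The attacker keeps a symmetric matrix $W$,
initially zero, and does the following for $t=1,2,\dots$
\begin{enumerate}
\item While $\tr(e^WA_t^2)>2$, replace $W$ by $W-A_t^2$.
\item Let $\hat y_t$ be $\tr(e^WA_t)$, clipped to $[-1,1]$.
\item Receive $y_t\in[-1,1]$, put $e_t=\hat y_t-y_t$, and replace $W$ by
$W-(\beta/2)e_tA_t$.
\end{enumerate}
Step 1 uses no plaintext. It enforces the information $\|A_tu\|\le1$,
which holds whatever the key is.

\begin{lemma}\label{l:learn}
Let $u$ satisfy \eqref{e:u} for all $t$, and put $v_t=u^{\top}A_tu$. Then,
for all $y_1,\dots,y_T\in[-1,1]$,
\begin{equation}\label{e:regret}
\sum_{t\le T}e_t(\hat y_t-v_t)\le\beta\sum_{t\le T}e_t^2
+\frac{2N\ln N}{\beta}.
\end{equation}
Step 1 makes at most $4N\ln N+2T$ updates in total.
\end{lemma}

\begin{proof}
Let $\Phi(W)=\tr e^W-u^{\top}Wu$, so $\Phi(0)=N$. With $a=\|u\|^2\in[1,N]$
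and $w=u^{\top}Wu/a$, the largest eigenvalue of $W$ is at least $w$. Hence
\[
\Phi(W)\ge e^w-aw\ge a-a\ln a\ge N-N\ln N .
\]
The net decrease of $\Phi$ is thus at most $N\ln N$ at all times.

Write $X=e^W$. The Golden--Thompson inequality
$\tr e^{W+V}\le\tr(e^We^V)$ for symmetric matrices \cite{Bhatia} shows
that adding $V$ to $W$ changes $\Phi$ by
\[
\Delta\Phi\le\tr\bigl(X(e^V-I)\bigr)-u^{\top}Vu .
\]

In Step 1 we have $0\preceq A_t^2\preceq I$, so
$e^{-A_t^2}\preceq I-(1-e^{-1})A_t^2$. Consequently
\[
\Delta\Phi\le-2(1-e^{-1})+\|A_tu\|^2<-\tfrac14 .
\]
In particular, the loop terminates.

In Step 3 we have $\|V\|\le1$, so $e^V\preceq I+V+V^2$. Step 1 has ensured
$\tr(XA_t^2)\le2$. Clipping gives $e_t\tr(XA_t)\ge e_t\hat y_t$, because
$|y_t|\le1$. Therefore
\begin{equation}\label{e:step3}
\Delta\Phi\le-\frac\beta2\bigl(e_t(\hat y_t-v_t)-\beta e_t^2\bigr).
\end{equation}
Summing over all updates proves \eqref{e:regret}.

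The bracket in \eqref{e:step3} equals $(1-\beta)e_t^2-e_t(v_t-y_t)$, which
is at least $e_t^2/2-2|e_t|\ge-2$. So Step 3 raises $\Phi$ by at most
$1/2$. If Step 1 makes $n_1$ updates, then $n_1/4\le N\ln N+T/2$.
\end{proof}

\subsection{Known-plaintext Attack}

\begin{theorem}\label{th:kpa}
Run the learning rule with $y_t=m_t/B$, and output $\hat m_t=B\hat y_t$.
For every recording, every plaintext, every legal key $k$ and every $T$,
\begin{equation}\label{e:main}
\|\hat m-m\|_T\le\frac{\|R(k)-m\|_T+\varepsilon}{1-\beta}
+B\sqrt{\frac{2N\ln N}{\beta(1-\beta)T}} .
\end{equation}
The attack uses $\binom{p+2h}{2h}$ fixed trial keys and
$O((T+N\ln N)N^3)$ further operations.
\end{theorem}

\begin{proof}
Take $u$ from Lemma~\ref{l:lift}. Substitute
$\hat y_t-v_t=e_t-(v_t-y_t)$ in \eqref{e:regret} and apply the
Cauchy--Schwarz inequality:
\[
(1-\beta)\|e\|_T^2\le\|e\|_T\|v-y\|_T+\frac{2N\ln N}{\beta T}.
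\]
For nonnegative numbers, $x^2\le bx+c$ implies $x\le b+\sqrt c$. Also,
$B\|v-y\|_T\le\|R(k)-m\|_T+\varepsilon$. This proves \eqref{e:main}, and
the cost follows from the two lemmas.
\end{proof}

Fix $M$, $\theta$ and $h$, so that $N=O(p^h)$, and let
$T/(p^h\log p)\to\infty$. With $\beta=(N\ln N/T)^{1/3}$ and $\omega=M\theta^{2h+1}/T$, the excess
error is at most
\begin{equation}\label{e:floor}
M\theta^{2h+1}+o(1).
\end{equation}
To reach a fixed excess error $\varepsilon_0$, take the least $h\ge1$ with
$M\theta^{2h+1}<\varepsilon_0$. Then $O(p^h\log p)$ symbols,
$O(p^{3h}\log p)$ trial runs and $O(p^{4h}\log p)$ operations suffice. For
the receivers of Proposition~\ref{p:diss} we have
$\ln(1/\theta)\ge2/\sqrt\kappa$, so for $\varepsilon_0<M$,
\[
h\le1+\tfrac14\sqrt\kappa\,\ln(M/\varepsilon_0).
\]

As an illustration of the bound, take $p=40$ conductances, each ranging
over a factor $\kappa=2$. At a tolerance of $\pm1\%$ each has about $35$
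values, giving about $2^{205}$ nominal keys. This is far above the
$2^{100}$ required in \cite{Survey}. Choose $h=2$, $\beta=1/2$ and
$\omega=10^{-5}M$. Then $\theta^5<1.5\times10^{-4}$, $N=861$, and there
are $135\,751$ trial keys. For $T=2^{30}$, the right side of
\eqref{e:main} is less than twice the legal error plus $0.01M$, and
$TN^3\approx2^{59}$.

\begin{corollary}\label{c:batch}
Suppose that $T$ known symbols and one target symbol, each with its
recording, are drawn independently from a common distribution. Then the
attacker can estimate the target with rms error bounded by the right side
of \eqref{e:main}, with $\|R(k)-m\|_T$ replaced by the legal rms error
under that distribution.
\end{corollary}

\begin{proof}
Choose $j$ uniformly in $\{1,\dots,T\}$. Train on the first $j-1$ known
symbols, and apply Steps 1 and 2 to the target. The target has the same
joint law with the training data as the $j$-th known symbol. Its expected
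squared error is therefore $\E\|\hat m-m\|_T^2$, taken over a run on the
known symbols. Apply Minkowski's inequality to \eqref{e:main}.
\end{proof}

The stored matrix $W$ thus serves as an equivalent key. The corollary
covers independent frames. It also covers a single arbitrary transmission
in which the plaintext is known at $T$ independent uniformly random
positions. In that case it bounds the rms error over the whole
transmission.

\subsection{Ciphertext-only Attack}

Consider masking in discrete time, with recorded signal $s_t=q_t+m_t$ and
$|s_t|\le M$. Here the regular function $R_t(k)$ is the receiver's
estimate of the carrier $q_t$, computed from $s_1,\dots,s_{t-1}$. The
carrier may depend on earlier plaintext through feedback. Fix the key, and
call the plaintext \emph{white} if
\[
\E[m_t\mid q_t,s_1,\dots,s_{t-1}]=0 .
\]
Fresh independent zero-mean symbols have this property. For a random
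sequence, write $[w]_T=(\E\|w\|_T^2)^{1/2}$.

\begin{theorem}\label{th:coa}
Run the learning rule with $y_t=s_t/B$, and output
$\hat m_t=s_t-B\hat y_t$. If the plaintext is white, then
\begin{multline*}
[\hat m-m]_T\le\frac{[R(k)-q]_T+\varepsilon}{1-\beta}\\
+\Bigl(\frac{\beta[m]_T^2+2B^2N\ln N/(\beta T)}{1-\beta}\Bigr)^{1/2}.
\end{multline*}
\end{theorem}

\begin{proof}
Put $\Delta_t=B\hat y_t-q_t=m_t-\hat m_t$ and $\xi_t=Bv_t-q_t$. Both are
functions of $q_t,s_1,\dots,s_{t-1}$, so both are orthogonal to $m_t$. We
have $Be_t=\Delta_t-m_t$ and $B(\hat y_t-v_t)=\Delta_t-\xi_t$. Taking
expectations in \eqref{e:regret} gives
\[
(1-\beta)[\Delta]_T^2\le[\Delta]_T[\xi]_T+\beta[m]_T^2
+\frac{2B^2N\ln N}{\beta T}.
\]
Since $[\xi]_T\le[R(k)-q]_T+\varepsilon$, the proof ends as for
Theorem~\ref{th:kpa}.
\end{proof}

The legal receiver outputs $s_t-R_t(k)$, whose error is $[R(k)-q]_T$. With
$\beta=(N\ln N/T)^{1/2}$, the excess error is again at most
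\eqref{e:floor} when $T\gg p^h\log p$.

\section{Limits of the Attack}\label{s:limits}

The following lower bounds concern the whole class of regular receivers.
The examples are built for the proofs and are not proposed as chaotic
cryptosystems. In them each $\phi_i$ is the identity. Throughout, $M$,
$\theta$ and $d$ are fixed and $p\to\infty$. For a $d$-element set
$S\subset\{1,\dots,p\}$, write $z_S=\prod_{i\in S}z_i$.

Both proofs use plaintexts $m_t=ab_t$, where $a>0$ and the $b_t$ are
independent uniform signs. Clipping $\hat m_t$ to $[-a,a]$ cannot increase
the error, so we assume it is done. Then
\begin{equation}\label{e:Z}
\begin{gathered}
Z=\frac1{aT}\sum_{t\le T}\hat m_tb_t\in[-1,1],\\
\|\hat m-m\|_T^2\ge a^2(1-2Z).
\end{gathered}
\end{equation}

\subsection{Number of Trial Runs}

Call an attack \emph{black-box} if it learns about the recording only
through trial runs, which it may choose adaptively. This includes our
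known-plaintext attack, the error function attack, and every local search
on the error function. The next proof hides a signal in a Gaussian
polynomial, in the spirit of query lower bounds for principal component
analysis \cite{Simchowitz}.

\begin{theorem}\label{th:query}
Let $d\ge2$, $0<\gamma<1/2$ and $T\le2^p$. Consider a randomized black-box
known-plaintext attack with unlimited computing power that makes
$o(p^{d-1})$ trial runs. There are an $(M,\theta)$-regular receiver, a key
and a plaintext for which the legal error is at most $\gamma M\theta^d$,
while
\[
\E\|\hat m-m\|_T^2\ge\bigl((1-\gamma)^2-o(1)\bigr)M^2\theta^{2d}.
\]
\end{theorem}

\begin{proof}
Put $K=\binom pd$ and $\sigma^2=\gamma^2M^2/(12\cdot2^dpK)$. Let
$P_t(z)=\sum_Sg_{t,S}z_S$, with independent $N(0,\sigma^2)$ coefficients.
Choose $x$ uniformly in $\{\pm1\}^p$, and define
\[
F_t(z)=P_t(z)+(1-\gamma)Mb_tK^{-1}\sum_Sx_Sz_S .
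\]
The key is $\theta x$, and $a=(1-\gamma)M\theta^d$.

The unit disc lies in $\sqrt2$ times the convex hull of $\{\pm1,\pm i\}$.
Since $P_t$ is homogeneous and affine in each variable, its supremum on
the polydisc is at most $2^{d/2}$ times its maximum on
$\{\pm1,\pm i\}^p$. At each of these points, its real and imaginary parts
are centered Gaussians of variance at most $\sigma^2K$. Each exceeds
$\sigma\sqrt{6pK}$ in absolute value with probability at most $2e^{-3p}$.

Hence, except with probability $4T4^pe^{-3p}=o(1)$, every $P_t$ is bounded
by $\gamma M$ on the polydisc. On this event the receiver is regular, and
\[
|F_t(\theta x)-m_t|=|P_t(\theta x)|\le\gamma M\theta^d .
\]

Let $\mathcal P_x$ be the joint law of the signs $b_t$, the attacker's
coins and the answers to its trial runs. Let $\mathcal P_0$ be the same
law when $F_t=P_t$. A trial run at time $t$ reveals a linear functional of
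the coefficient vector of $F_t$. Orthogonalize it against earlier runs for
the same $t$. Unless the run is redundant, it then reveals the component
along a new unit vector $v\in\mathbb{R}^K$ determined by the past.

Given the past and the signs, this component is Gaussian with variance
$\sigma^2$. Its mean is $0$ under $\mathcal P_0$, and it is
$(1-\gamma)Mb_tK^{-1}\sum_Sv_Sx_S$ under $\mathcal P_x$. The law
$\mathcal P_0$ does not involve $x$, and $\E_x(\sum_Sv_Sx_S)^2=1$. For $n$
trial runs, the chain rule for relative entropy therefore gives
\[
\E_x\,\mathrm{KL}(\mathcal P_0\|\mathcal P_x)
\le\frac{nM^2}{2\sigma^2K^2}=\frac{6\cdot2^dpn}{\gamma^2K}=o(1).
\]

Under $\mathcal P_0$, the sign $b_t$ is independent of $\hat m_t$, so
$\E Z=0$. By Pinsker's inequality, $\E Z=o(1)$ also under $\mathcal P_x$
averaged over $x$. By \eqref{e:Z}, the expected squared error is at least
$(1-o(1))a^2$. The exceptional event contributes $o(a^2)$, since the
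squared error is at most $4a^2$. Some instance outside that event
therefore satisfies the claim.
\end{proof}

So reaching a fixed excess error $\varepsilon_0<M\theta^d$ takes
$\Omega(p^{d-1})$ trial runs in the worst case. Combined with
Theorem~\ref{th:kpa}, this shows that for $\varepsilon_0<M\theta^2$ the
black-box cost of breaking the class is
\[
p^{\,\Theta\left(\ln(M/\varepsilon_0)/\ln(1/\theta)\right)} .
\]

\subsection{Amount of Known Plaintext}

The \emph{noisy $d$-XOR problem} with noise rate $\chi$ provides $T$ pairs
$(S_t,w_t)$, where the $S_t$ are independent uniform $d$-sets. In the
planted case, $w_t=n_tx_{S_t}$ for a uniform secret $x\in\{\pm1\}^p$, with
independent signs $n_t$ equal to $-1$ with probability $\chi$. In the null
case, the $w_t$ are independent uniform signs.

Efficient tests are known from about $p^{d/2}$ samples on
\cite{Allen,Barak}. For fixed $d\ge3$, $0<\chi<1/2$ and $\gamma>0$, it is
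a standard but unproved assumption that no polynomial-time test has
constant advantage when $T\le p^{d/2-\gamma}$; see
\cite{Applebaum,Bangachev}. Assumptions of this kind were used for
time--data tradeoffs in learning in \cite{Daniely,Barak}. The reduction
below does not itself depend on the assumption.

\begin{theorem}\label{th:xor}
There is an explicit scheme with an $(M,\theta)$-regular receiver, a
plaintext of amplitude $a=M\theta^d$ and legal rms error $2a\sqrt\chi$
with the following property. Any known-plaintext attack that achieves
$\E\|\hat m-m\|_T^2\le(1-c)a^2$, with $c>0$, yields a test for noisy
$d$-XOR. The test uses $T$ samples, has essentially the same running time,
and has advantage at least $c/4-16/(c^2T)$.
\end{theorem}

\begin{proof}
The key is $\theta x$ with $x$ uniform. The ciphertext for $b_t$ is
$(S_t,y_t)$ with $y_t=b_tn_tx_{S_t}$, and the receiver is
$F_t(z)=My_tz_{S_t}$. It is regular and $F_t(\theta x)=m_tn_t$, so the
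legal mean squared error is $4\chi a^2$.

Given XOR samples, draw the signs $b_t$ and run the attack with
$y_t=b_tw_t$. Accept if $Z\ge c/4$. In the planted case the simulation is
exact. Then \eqref{e:Z} gives $\E Z\ge c/2$, so the test accepts with
probability at least $c/4$.

In the null case, $b_t$ is independent of everything the attack has seen
when it outputs $\hat m_t$. The terms of $Z$ are martingale differences,
so $\E Z^2\le1/T$. By Chebyshev's inequality, the test accepts with
probability at most $16/(c^2T)$.
\end{proof}

Take $d=2h+1$ and let $\chi$ be an arbitrarily small constant. Under the
assumption, throughout the range
\[
p^h\log p\ll T\le p^{h+1/2-\gamma},
\]
the best worst-case excess error of a polynomial-time attack is
asymptotically $M\theta^{2h+1}$. The bound \eqref{e:floor} is therefore
exact, including its constant. For $p^{h+1/2-\gamma}<T\le p^{h+1-\gamma}$,
the choice $d=2h+2$ shows that it is optimal within a factor $\theta$.

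\subsection{Tolerance Without Analyticity}

A Lipschitz bound on the sensitivity cannot replace regularity. For
$k\in[-1,1]^p$, consider the receiver
\[
R_t(k)=y_t\min_{i\in S_t}|k_i|\prod_{i\in S_t}\sgn k_i .
\]
It is $1$-Lipschitz in the maximum norm for every $d$. Indeed, if two keys
have the same signs on $S_t$, the two minima differ by at most
$\|k-k'\|_\infty$. If their signs differ at some $i\in S_t$, both outputs
together have absolute value at most $|k_i|+|k_i'|=|k_i-k_i'|$.

With key $x$, the proof of Theorem~\ref{th:xor} applies with $a=1$ for
every $d$. Under the same assumption, no polynomial-time attack breaks all
Lipschitz receivers. Low sensitivity leads to a general efficient attack
when it comes with analytic dependence on the key, but not by itself.

\section{Countermeasures Revisited}\label{s:counter}

\subsection{More Complex Chaotic Systems}

The bounds do not involve the transmitter's dimension or Lyapunov
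exponents. Hyperchaos and time delays can help only by worsening $M$ or
$\theta$, or by making simulation more expensive.

A secret with $\ell$ possible values, such as a switchable delay, adds
little. Build one matrix $A_t$ for each value, form their direct sum, and
place $u$ in the correct block. Conditions \eqref{e:u} are preserved, so
Theorems~\ref{th:kpa} and~\ref{th:coa} hold with $N$ replaced by $\ell N$
and $\ell$ times as many trial keys. The same device handles a key space
that is a union of $\ell$ regular boxes.

\subsection{Other Synchronization Modes and Combined Systems}

Impulsive synchronization is singled out in \cite{Survey} as the most
promising mode. Suppose the impulse times are visible on the channel, and
let $f_t$ be the free flow between two impulses followed by the reset.
Whenever this map satisfies (i) and (ii), Proposition~\ref{p:stable} and
Theorem~\ref{th:kpa} apply. Impulsive driving is therefore no defense in
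itself.

Similarly, a cascade is a single receiver with a larger state, and a
second channel is just part of the recording. Both are covered whenever
the combined receiver satisfies (i) and (ii).

\subsection{Designs Not Covered}

The theorems do not apply to a receiver containing a keyed digital
generator, to a non-analytic function of the key-dependent state, or to a
free-running oscillator of secret frequency. Such receivers need not be
regular. The hypotheses must also hold for wrong keys in the box, and not
only for the true one.

\section{Concluding Remarks}

For receivers with fixed regularity constants, additional secret
parameters buy only polynomial security at any fixed accuracy. The degree
of the polynomial is governed by $\ln(M/\varepsilon_0)/\ln(1/\theta)$,
which a designer should examine alongside the nominal key space.

Three limitations remain. First, the attack yields a decoder and not the
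parameter values, which the data need not determine. Second, the exponent
is moderate for dissipative receivers with narrow component ranges, but
the $\theta$ of Proposition~\ref{p:stable} is exponentially close to $1$
for small $\delta$. The guarantee for those receivers is mainly
asymptotic. Third, we do not know whether excess error $M\theta^{2h+2}$
can be reached in polynomial time from about $p^{h+1/2}$ symbols. A
positive answer would close the remaining factor $\theta$ between the
upper and lower bounds.

\end{document}
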